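# Dynamic Text Collections in Entropy Space with Square-Root-Logarithmic Time per Occurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Munro, Nekrich and Vitter index a dynamic document collection in $nH_k+o(n\log\sigma)$ bits, almost as fast as the best static indexes. In this space, the known indexes, static or dynamic, spend $\omega(\log_\sigma n)$ time per reported occurrence. We reduce this to $\sqrt{\log_\sigma n}\,(\log\log n)^{O(1)}$. Pattern search and extraction gain a comparable factor, and updates take $(\log\log n)^{O(1)}$ time per symbol. All bounds are deterministic and worst-case. The main ingredient is a new compressed suffix array.

## 1. Results

We maintain $\rho$ nonempty documents of total length $n$ over an alphabet of size $\sigma\ge2$, under insertions and deletions of documents. A query reports the $\mathrm{occ}$ pairs (document, offset) at which a pattern $P$ occurs, or extracts $\ell$ consecutive symbols of a document. Throughout,

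$$b=\log_\sigma n,\qquad \tilde O(f)=f\cdot(\log\log n)^{O(1)}.$$

Let $n_v$ count the occurrences of a string $v$ inside the documents, and let $n_{u\bullet}=\sum_a n_{ua}$. The empirical entropy is defined by $nH_k=\sum_{|u|=k}\sum_a n_{ua}\log(n_{u\bullet}/n_{ua})$. This is at most the corresponding quantity for any concatenation of the documents.

### Previous results

The best dynamic index I know of in this space is that of Munro, Nekrich and Vitter [1], which improves on Navarro and Nekrich [2]. For a sampling parameter $s$, it uses $nH_k+o(n\log\sigma)+O((n/s+\rho)\log n)$ bits and reports in $O(|P|\log\log n+s\cdot\mathrm{occ})$ time. Insertions take $O(\log^\varepsilon n)$ and deletions $O(\log^\varepsilon n+s)$ expected time per symbol. A deterministic variant loses a factor $\log\log\sigma$ in queries. Redundancy $o(n\log\sigma)$ forces $s=\omega(b)$.

Static indexes in this space have the same cost per occurrence. This includes the FM-index [3,4] and Thankachan's 2026 index [5], which adds packed search and fast inverse suffix array queries, and is succinct when $\sigma$ grows.

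Hierarchical suffix arrays [6,7] reach time $O(b^\varepsilon)$, but multiply the leading space term by a constant. Recent indexes based on function inversion [8,9] use $O(n/s)$ words besides the text, with worst-case time per occurrence polynomial in $s$ and at least linear in it.

### New results

Fix a constant $\alpha<1$ and a constant integer $c\ge1$. Assume $b\ge(\log\log n)^4$. For larger alphabets $b=\tilde O(1)$, so there is no factor of $b$ to gain. Let $g$ be any integer with

$$g=\Omega(\sqrt b)\quad\text{and}\quad g=O\big(b/(\log\log n)^2\big).$$

**Theorem 1.** A dynamic collection can be maintained in

$$nH_k+O\!\left(\frac{n\log\sigma}{(\log\log n)^c}+\rho\log n\right)$$

bits, simultaneously for all $k\le\alpha b$, with these deterministic worst-case times:

- reporting in $\tilde O(|P|/g+(1+\mathrm{occ})\,g)$;
- extraction in $\tilde O((b+\ell)/g)$;
- inserting or deleting a document $D$ in $\tilde O(|D|)$, using $O(|D|\log\sigma)$ further bits during the update.

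**Theorem 2.** A static text of length $n$ can be stored in $nH_k+O(n\log\sigma/(\log\log n)^c)$ bits, for all $k\le\alpha b$, so that an entry of its suffix array SA or of the inverse ISA takes $\tilde O(g)$ time. The suffix array interval of $P$ takes $\tilde O(g+|P|/g)$ time. Construction is deterministic and takes $\tilde O(n)$ time and $O(n\log\sigma)$ bits.

The table compares the bounds at redundancy $o(n\log\sigma)$, omitting powers of $\log\log n$.

| Index | Search | Per occurrence | Extraction | Insert / delete, per symbol |
|---|---|---|---|---|
| [2] | $\lvert P\rvert\log n$ | $b\log n$ | $(b+\ell)\log n$ | $\log n$ |
| [1] | $\lvert P\rvert$ | $b$ | $b+\ell$ | $\log^\varepsilon n$ / $b+\log^\varepsilon n$ |
| [5], growing $\sigma$ | $\lvert P\rvert/b+\log n$ | $b$ | $1+\ell/b$ | static |
| **New**, $g\approx\sqrt b$ | $\lvert P\rvert/\sqrt b+\sqrt b$ | $\sqrt b$ | $\sqrt b+\ell/\sqrt b$ | $1$ |
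| **New**, largest $g$ | $\lvert P\rvert/b+b$ | $b$ | $1+\ell/b$ | $1$ |

To my knowledge, Theorem 2 is new even without compression. It gives the suffix array of a binary text in $n+o(n)$ bits with access time $\log^{1/2+o(1)}n$.

### The idea

An FM-index walks, one symbol per step, to a suffix whose position is stored. Stored positions must be $\omega(b)$ symbols apart. We store the Burrows–Wheeler transform (BWT) of phrases of about $g$ symbols, so the walk takes $\tilde O(b/g)$ steps.

Suffixes that start inside a phrase require $g$ further orderings of the phrases, which we cannot afford to store. However, each ordering is easy to evaluate in one direction, and can be inverted using shortcuts along its cycles. The orderings decompose into small chunks, where a shortcut costs $O(g\log\sigma)$ bits instead of $\log n$. One shortcut per $\tilde O(g)$ elements is therefore affordable. The two costs add, giving $\tilde O(g+b/g)$.

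Phrase-level transforms appear in [10,11]. Reducing suffix array access to selection by prefix through a locally consistent sample is due to Kempa and Kociumaka [12]. Their reductions lose constant factors in space, so we need our own.

## 2. Conventions

We use a word RAM with $\Theta(\log n)$-bit words. In the dynamic problem, this and the alphabet condition hold at all times. Strings are packed, space counts allocated bits, and $[M]=\{0,\dots,M-1\}$.

Put $\lambda=\lceil\log\log n\rceil$ and $\tau=\lambda^{c+1}$. We add two *separators* to the alphabet: a document terminator $\#$ and a text terminator $\dashv$. The range of $g$ gives

$$g\log\sigma=\Omega(\sqrt{\log n}),\qquad g\lambda\log\sigma=o(\log n).\tag{1}$$

Thus there are only $n^{o(1)}$ strings of length $O(g\lambda)$, and we process them by table lookup. We omit additive terms $n^{1-\Omega(1)}$ from space and construction bounds. Only polylogarithmically many of them are present at once.

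We use two published results as black boxes.

- A *dictionary* stores $O(\log n)$-bit keys in $O(1)$ words each. It supports predecessor, successor, insertion and deletion in deterministic worst-case time $O(\lambda^2)$ [13].
- The BWT of a text of length $m\ge\sigma$ can be computed deterministically in $O(m)$ time and $O(m\log\sigma)$ bits [14].

Call a string *periodic* if it has a period at most $g/3$. The Fine–Wilf periodicity lemma gives:

**(FW)** If two periodic substrings overlap in at least $2g/3$ symbols, their union is periodic, and all three have the same shortest period.

## 3. Sorting a sequence that is stored elsewhere

The first lemma is Ružić's signature method [15].

**Lemma 1.** Let $2\le\beta\le n$. For at most $\beta$ keys of $O(\log n)$ bits, an injective map into $[\beta^{O(1)}]$ can be found in $\beta(\lambda\log\beta)^{O(1)}$ time. It takes $O(\lambda\log\beta)$ bits and is evaluated in $O(\lambda)$ time.

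*Proof.* Let $r=\lceil2\log\beta\rceil$. Split each $\kappa$-bit key into halves $u,v$, and associate with it the line $z\mapsto uz+v$. Fewer than $2^r$ pairs of lines cross in $(0,2^r]$.

The number of crossings in $(y,z]$ is the number of inversions between the orders of the lines just after $y$ and just after $z$. Merge sort counts these. Halve the interval $r$ times, always keeping a half with fewer crossings than its length. We obtain an interval $(z-1,z]$ with no crossing.

The values $uz+v$ are therefore distinct, and have at most $\kappa/2+r+2$ bits. After $O(\lambda)$ such rounds, the keys have $O(r)$ bits. ∎

The next lemma is a deterministic form of the inversion tables of Hellman, Fiat–Naor and Oechslin [16]. It uses the displacement technique of [17].

**Lemma 2.** Let $M=2^\mu\ge\log n$ and $\mu,Q=\tilde O(1)$. Let $F:[M]\to[Q]\times[M]$ be injective. From a table of $F$, one can build in $\tilde O(M)$ time a structure of $O(M/\tau)$ bits. Given $y$, it finds $F^{-1}(y)$, or reports that none exists, with $\tilde O(1)$ time and evaluations of $F$.

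*Proof.* For $X,Y\subseteq[M]$, the average of $|(X\oplus s)\cap Y|$ over masks $s\in[M]$ is $|X||Y|/M$. We can find a mask attaining at most this average, or at least it, in $O(M\mu)$ time by fixing its bits one at a time. Indeed, if its first $i$ bits are $s'$, the conditional average is $2^{i-\mu}\sum_u x_u y_{u\oplus s'}$, where $x_u,y_u$ count the elements with $i$-bit prefix $u$.

Let $W=\lfloor M/(\tau\mu^2)\rfloor$ and $L=\lceil2\mu M/W\rceil=\tilde O(1)$. We build layers $X_0,\dots,X_L\subseteq[M]$ of size $W$, with $X_0$ arbitrary, and maps $\varphi_j(q,z)=z\oplus s_{j,q}$.

Given $X_{j-1}$, let $Y_q=\{z:(q,z)\in F(X_{j-1})\}$. Choose the masks $s_{j,q}$ in turn, so that $Y_q\oplus s_{j,q}$ meets the union of the earlier shifted sets in at most $|Y_q|W/M$ elements. Then $X'_j=\varphi_j(F(X_{j-1}))$ has size at least $W-W^2/M\ge W/2$.

Next XOR all these masks with one further mask, so that $X'_j$ contains at least a $W/(2M)$ fraction of the elements missing from all earlier layers. Pad $X'_j$ arbitrarily to obtain $X_j$. At the end, at most $Me^{-\mu}<1$ elements are missing, so the layers cover $[M]$.

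Link each element of $X'_j$ to one of its preimages in $X_{j-1}$. This partitions the pairs (layer, element) into at most $W+LW^2/M=O(W\mu)$ paths. For a path ending at $(j,x)$, store its first pair under the key $(j,F(x))$ in a packed sorted array. The array and the masks take $O(W\mu^2+LQ\mu)=O(M/\tau)$ bits.

To invert $y$, try every layer $j$. Put $y_j=y$ and $y_{i+1}=F(\varphi_{i+1}(y_i))$ for $j\le i<L$. Whenever $(i,y_i)$ is a stored key, replay that path and test each of its elements. If $y=F(x)$ and $x\in X_j$, the path through $(j,x)$ is replayed. There are $O(L^3)$ evaluations. ∎

Now let $A[0..N)$, with $N=O(n)$, be a sequence over $[Z]$ that we can probe but do not store. Using lexicographic order on pairs, define

$$\mathrm{rk}(a,p)=|\{p':(A[p'],p')<(a,p)\}|,\qquad \pi(p)=\mathrm{rk}(A[p],p).$$

Thus $\pi$ is the permutation that stably sorts $A$. Part (a) below follows the succinct indexes and permutation shortcuts of [18]. Part (b) uses $o(1)$ bits per entry, which we need for small alphabets.

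**Lemma 3.** Each of the following indexes can be built with $\tilde O(N)$ time and probes, in space proportional to its size.

**(a)** If $Z=n^{o(1)}$ and $t\ge1$, then $O(N\lambda+(N/t)\log Z)$ bits support $\pi$ with one probe and $\tilde O(1)$ time. They support $\pi^{-1}$ and rk with $\tilde O(t)$ probes and time.

**(b)** If $\log Z=\tilde O(1)$, then $O(N/\tau)$ bits support $\pi^{-1}$ and rk with $\tilde O(1)$ probes and time. Given $p$ and $A[p]$, they estimate $\pi(p)$ to within $\tilde O(1)$, in $\tilde O(1)$ time and without probes.

*Proof.* Cut $A$ into chunks of $M=2^\mu=\Theta(Z\log^2n)$ entries, padding the end with a new largest symbol. For each symbol $a$ and each chunk, store $\mathrm{rk}(a,\text{chunk start})$ and the number of entries of the chunk smaller than $a$. When $a$ occurs in the chunk, also put the first number in a dictionary. This takes $O(N/\log n)$ bits. It reduces each query to the same query inside one chunk.

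Within a chunk, the keys $(A[p],p)$ have $O(\mu)$ bits. Sort them by counting sort and cut them into buckets of $\beta$ keys. For each bucket, store its first key and a signature map from Lemma 1.

**(a)** Take $\beta=\lceil\log n\rceil$ and keep the first keys in a dictionary. Each bucket stores its pairs (signature, rank in bucket), sorted by signature. This takes $O(\lambda)$ bits per entry and evaluates $\pi$.

On each cycle of the chunk's permutation that is longer than $t$, mark elements at gaps of at most $t$. This needs $O(M/t)$ marks. Each mark stores the previous mark in $\mu$ bits. Addressing these pointers takes $O(\lambda)$ bits per entry and one word per $\log n$ entries.

To find $\pi^{-1}(r)$, follow $\pi$ from $r$ until the cycle closes or a mark is reached. In the latter case, jump to the previous mark and walk forward to the element preceding $r$. This takes $O(t)$ evaluations. For rk, find the bucket and binary search in it using $\pi^{-1}$.

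**(b)** Take $\beta=\tau\mu^2=\tilde O(1)$ and keep the first keys in a packed sorted array. Each bucket takes $O(\mu^2)$ bits, for $O(M/\tau)$ in total. Binary search finds the bucket of a given key in $O(\mu)$ time, which gives the estimate.

The map $F(p)=(\text{signature},\text{bucket number})$ is injective and costs one probe. Apply Lemma 2 to it. Inverting all $\beta^{O(1)}$ possible signatures lists any chosen bucket. Sorting that list answers $\pi^{-1}$ and rk. ∎

We combine the two parts. Let $B[0..N)$ consist of nonempty strings of length at most $g$, each accessible in $\tilde O(1)$ time. Write $B_d[x]$ for the last $d$ symbols of $B[x]$. Let $\Lambda_d$ list the indices $x$ with $|B[x]|\ge d$, sorted by $(B_d[x],x)$. For $|X|=d$, let $\mathrm{cnt}(X,x)$ count the entries $x'$ of $\Lambda_d$ with $(B_d[x'],x')<(X,x)$.

**Lemma 4.** An index of $O(Ng\log\sigma/\tau)$ bits supports $\Lambda_d[r]$ and cnt in $\tilde O(g)$ time, for all $d\le g$. It estimates the index of a given entry of $\Lambda_d$ to within $\tilde O(1)$, in $\tilde O(1)$ time. Construction takes $\tilde O(Ng)$ time and $O(Ng\log\sigma)$ bits.

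*Proof.* Put $h=\lceil\tau\lambda/\log\sigma\rceil$. The list $\Lambda_0$ is the identity.

For each positive multiple $d$ of $h$, let $A[x]=B_d[x]$, using a largest dummy symbol when $|B[x]|<d$. Apply Lemma 3(a) with $t=\tau g$. Then $\Lambda_d[r]=\pi^{-1}(r)$, cnt is rk, and $\pi$ gives exact indices. Since $\log Z=O(g\log\sigma)$, these indexes together take

$$O\big((g/h)(N\lambda+N\log\sigma/\tau)\big)=O(Ng\log\sigma/\tau)\text{ bits}.$$

Otherwise write $d=d'+e$, with $h\mid d'$ and $0<e<h$. Let $A[r]$ be the first $e$ symbols of $B_d[\Lambda_{d'}[r]]$, again with a dummy if the string is too short. Now $\log Z=O(\tau\lambda)$, so Lemma 3(b) applies. It takes $O(N/\tau)$ bits for each $d$, and a probe costs $\tilde O(g)$. Because the sort is stable,

$$\Lambda_d[r]=\Lambda_{d'}[\pi^{-1}(r)],\qquad \mathrm{cnt}(X'X'',x)=\mathrm{rk}(X',\mathrm{cnt}(X'',x)),$$

where $|X'|=e$ and $|X''|=d'$.

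To estimate the index of $x$, compute its exact index $r$ in $\Lambda_{d'}$. Read $A[r]$ directly from $B[x]$, and use the estimate of Lemma 3(b).

For construction, process one $d'$ at a time, keeping a temporary copy of $B$ in the order $\Lambda_{d'}$. ∎

## 4. Parsing the text

We need a synchronizing set in the sense of [12] that is sparse in every window. We obtain one from Linial's colour reduction and the ruling sets of Awerbuch et al. [19].

**Lemma 5.** There are an integer $w$ with $2g\le w=O(g\lambda)$ and a set $\mathcal A$ of length-$w$ strings, computable in $n^{o(1)}$ time, with the following properties. In any bi-infinite string $T$, call $i$ an *anchor* if $T[i..i+w)\in\mathcal A$. Then:

- **(A1)** Any $g$ consecutive positions contain $O(1)$ anchors.
- **(A2)** There is no anchor in $(i,i+2w]$ if and only if $T[i+1..i+3w)$ is periodic.

*Proof.* Form a graph on the positions $j$ for which $T[j..j+g)$ is not periodic. Join vertices at distance at most $g/3$. Adjacent vertices have different $g$-grams, since equality would give a short period.

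Read the $\kappa=O(\log n)$ bits of the gram at $j$ as the coefficients of a polynomial $f_j$ over a prime field of size in $(g\kappa,2g\kappa]$. Let $z$ be the least point at which $f_j$ differs from the polynomials of all its fewer than $g$ neighbours. Then $(z,f_j(z))$ is a proper colouring with $O(\lambda)$ bits.

For each colour bit in turn, remove every surviving vertex that has bit 1 and a surviving neighbour with bit 0. Call the final survivors *markers*. No two markers are adjacent, and each removed vertex has a neighbour that survives that round. Hence, for some $R$ with $g\le R=O(g\lambda)$, every vertex is within distance $R$ of a marker, and $T[j-R..j+R)$ determines whether $j$ is a marker.

Put $w=2R$. Make $i$ an anchor if its *window* $T[i..i+w)$ is not periodic and at least one of the following holds:

1. $i+R$ is a marker;
2. $T[i..i+w-1)$ is periodic;
3. $T[i+1..i+w)$ is periodic.

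Condition 1 already implies that the window is not periodic.

Two anchors of the same kind are more than $g/3$ apart. For kind 1 this holds because markers are nonadjacent. For kinds 2 and 3, (FW) would otherwise make one of the two windows periodic. This proves (A1).

The "if" part of (A2) is immediate. Conversely, suppose $(i,i+4R]$ has no anchor. Then $(i+R,i+5R]$ has no marker, so $(i+2R,i+4R]$ has no vertex. By (FW), the window at $i+2R+1$ is periodic. By conditions 2 and 3, a non-anchor next to a position with a periodic window also has a periodic window. Thus all windows starting in $(i,i+4R]$ are periodic, and so is their union. ∎

From now on, $T$ has length $m$, where $\sqrt n\le m=O(n)$, and ends in a unique smallest symbol $\dashv$. We read it cyclically. A periodic substring of length at least $g$ cannot contain $\dashv$, so anchors exist.

**Samples.** Let $s(i)$ be the first anchor after $i$, and put

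$$d(i)=1+\big((s(i)-i-1)\bmod g\big).$$

Call $i$ a *sample* if it is an anchor or $d(i)=g$. Then $i+d(i)$ is the first sample after $i$. By (A1), any $g$ consecutive positions contain $O(1)$ samples. Let $S$ be the set of samples, and put $C_d=\{i:d(i)=d\}$ and $S_d=S\cap C_d$.

For each of these sets $K$, let $\mathrm{rank}_K(r)=|\{r'<r:\mathrm{SA}[r']\in K\}|$. Let $\mathrm{select}_K(j)$ be the suffix array rank of the $j$-th member of $K$ in suffix order, counting from zero.

**Heads.** The *head* of $i$ is the shortest string $T[i..e]$ of length at least $3w$ for which $T[i+1..e]$ is not periodic. Heads are prefix-free, and the positions with a given head form a suffix array interval. A head is represented in $O(1)$ words by its first $3w$ symbols, its length and its last symbol. We use two facts.

- **(H1)** The head determines $d(i)$ and whether $i\in S$. It contains the window of $i$. If its length is $3w$, it also contains the window of $s(i)$, by (A2). If it is longer, (A2) and (FW) give $s(i)=e-w+1$.
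- **(H2)** The head of $i$ follows in constant time from $T[i]$ and the head of $i+1$. If $T[i+1..i+3w)$ is periodic, it is their concatenation, by (FW). Otherwise it is $T[i..i+3w)$.

Call a string $Y$ *simple* if $|Y|\le3w$ or $Y[1..]$ is periodic. It is represented by its length and its first $3w$ symbols, or all of them if it is shorter.

**Lemma 6.** A *directory* of $n^{1/2+o(1)}$ bits, built in $\tilde O(m)$ time, answers the following in $\tilde O(1)$ time:

- the head of $\mathrm{SA}[r]$, given $r$;
- the suffix array interval of a head or a simple string;
- $\mathrm{rank}_K$ and $\mathrm{select}_K$, for $K=S,C_d,S_d$.

*Proof.* Tabulate the intervals of all strings of length at most $3w$. Group heads by their first $3w$ symbols $V$. If $V[1..]$ is not periodic, the group has one head.

Otherwise let $p$ be the shortest period of $V[1..]$, and let $V_\ell$ extend $V$ with this period to length $\ell$. The possible heads are the strings $V_\ell a\ne V_{\ell+1}$ with $3w\le\ell\le m$. In lexicographic order, the *low* heads, with $V_\ell a<V_{\ell+1}$, come first, by increasing $\ell$. The remaining *high* heads follow, by decreasing $\ell$. Ties are ordered by $a$. Let $f(\ell,a)\ge0$ count the occurrences of $V_\ell a$.

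A *run* is a maximal periodic substring of length at least $g$. By (FW), two runs overlap in fewer than $2g/3$ symbols. Their total length is therefore at most $3m$, so they have $O(\sqrt m)$ distinct lengths. Call $\ell$ *exceptional* if it is within $g$ of a run length.

If $\ell$ is not exceptional, then $f(\ell,a)=f(\ell+p,a)$. Indeed, in an occurrence of either string, a run of length at least $\ell-1$ ends just before $a$. That run must be longer than $\ell+g$. Adding or removing $p$ symbols on the left is thus a bijection between the two sets of occurrences.

Cut the low and high lists before and after each exceptional length. Treating a one-head group as a single segment, we get $n^{1/2+o(1)}$ *segments* overall. Within a segment, the following depend only on $a$ and $\ell\bmod pg$: the count $f(\ell,a)$, whether the head is low, and its membership in each $K$. The last claim uses the formula in (H1). A segment therefore repeats one *round* of $O(g^2\sigma)$ heads, with the last repetition possibly cut short.

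For each segment and each $K$, including the set of all positions, store the number of members before the segment and the prefix sums over its first round. Index these numbers, and the segment boundaries, by dictionaries.

We can now count the members of $K$ preceding a given head, or find the head of the $j$-th member of $K$. Either takes a search for the segment, a division to skip whole rounds, and a search within a round. These two conversions give head lookup, head intervals, rank and select. The interval of a long simple string $V_\ell$ is the interval of $V$ without the low and high heads $V_{\ell'}a$ with $\ell'<\ell$. These are counted in the same way.

For construction, one scan of $T$ collects the run lengths. A second scan, using (H2), counts the heads in the first rounds. ∎

## 5. The static index

The *$k$-context* of $i$ is $T[i..i+k)$, cut after its first separator if there is one. An *order-$k$ model* $q$ assigns to each possible context $u$ a distribution $q(\cdot\mid u)$ on symbols. Put

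$$\mathrm{cost}_q(T)=\sum_i-\log q\big(T[i]\mid\text{$k$-context of }i+1\big).$$

**Proposition 7.** In $\tilde O(m)$ time and $O(m\log\sigma)$ bits, one can build an index of $T$ whose size is at most $\mathrm{cost}_q(T)+O(m\log\sigma/\tau)$ bits for every model $q$ of order at most $\alpha b$. It supports:

1. SA and ISA in $\tilde O(g)$ time.
2. Extraction in $\tilde O((b+\ell)/g)$ time.
3. The interval of $P$ in $\tilde O(g+|P|/g)$ time.
4. *Cursors.* A cursor at $i$ takes $O(1)$ words and is created in $\tilde O(g)$ time. In $\tilde O(1)$ time it yields the cursor at $i-1$ and a number $\mathrm{est}(i)\in[m]$. This number depends only on $i$, and $|\mathrm{est}(i)-\mathrm{ISA}[i]|=\tilde O(1)$.

*Proof.* Number the $N=O(m/g)$ samples in suffix order, and let $\mathrm{pos}(x)$ be the position of sample $x$. Let the *phrase* $B[x]$ be the text from the preceding sample up to, but excluding, $\mathrm{pos}(x)$. By (1), $N\lambda=O(m\log\sigma/\tau)$, so we can afford $O(\lambda)$ bits per sample.

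**Storing $B$.** We use frequency-rank coding, as in [20]. Let $k^*=\lfloor\alpha b\rfloor$. There are $O(\sigma^{k^*})=O(n^\alpha)$ possible $k^*$-contexts, and samples with the same context are consecutive. Store their boundaries in a dictionary. For each context $u$, tabulate its phrases in order of decreasing frequency. These tables take $n^{\alpha+o(1)}$ bits.

Encode $B[x]$ by its rank in the table, in binary. One pointer per $\log n$ codes and an $O(\lambda)$-bit offset per code give access in $\tilde O(1)$ time.

Suppose $X$ occurs $N_{u,X}$ times among the $N_u$ phrases with context $u$. Its rank is at most $N_u/N_{u,X}$, so its code has at most $1+\log(N_u/N_{u,X})$ bits. Given $q$, define a distribution on phrases for each $u$: choose a length uniformly in $[1,g]$, then generate the symbols from right to left using $q$. The phrases partition $T$, so Gibbs' inequality gives

$$\sum_{u,X}N_{u,X}\log(N_u/N_{u,X})\le\mathrm{cost}_q(T)+N\log g.$$

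**Orders.** Store the directory and the index of Lemma 4. Mapping a position to its next sample is a bijection from $C_d$ to $\{x:|B[x]|\ge d\}$. The suffix at that position is $B_d[x]$ followed by the suffix at sample $x$. Hence

$$\text{the $j$-th member of $C_d$ in suffix order is }\mathrm{pos}(\Lambda_d[j])-d.\tag{2}$$

Likewise, the members of $S_d$, in suffix order, correspond to the $x$ with $|B[x]|=d$, sorted by $(B[x],x)$. Apply Lemma 3(a) to $B$ with $t=\tau$, ordering phrases first by length and then lexicographically. This takes $O(m\log\sigma/\tau)$ bits.

Put $E_d=\sum_{d'<d}|S_{d'}|$. The sample preceding $x$ in the text has number

$$\mathrm{LF}(x)=\mathrm{rank}_S\big(\mathrm{select}_{S_d}(\pi(x)-E_d)\big),\qquad d=|B[x]|.$$

This takes $\tilde O(1)$ time.

Finally, for every $\lceil\tau b/g\rceil$-th sample in text order, store $(x,\mathrm{pos}(x))$ in dictionaries on both coordinates. This takes $O(m\log\sigma/\tau)$ bits, completing the space bound.

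**SA, ISA and extraction.** Given $r$, its head gives $d$, and we compute $x=\Lambda_d[\mathrm{rank}_{C_d}(r)]$. Apply LF until a stored sample is reached, summing phrase lengths. This yields $\mathrm{pos}(x)$, and (2) yields $\mathrm{SA}[r]$. The time is $\tilde O(g+b/g)=\tilde O(g)$.

Given $i$, walk by LF from the next stored sample to the phrase $B[x]$ containing $i$. This gives $x$ and $d=d(i)$ in $\tilde O(b/g)$ time. Then

$$\mathrm{ISA}[i]=\mathrm{select}_{C_d}(\mathrm{cnt}(B_d[x],x)).$$

Continuing the walk for $O(1+\ell/g)$ steps extracts the $\ell$ symbols ending at $i$.

**Pattern search.** Find the *anchor offsets* $j\in[1,|P|-w]$, those with $P[j..j+w)\in\mathcal A$. Handling $g$ offsets per table lookup takes $O(1+|P|/g)$ time, by (A1). Let $o$ be the last anchor offset, or $0$ if there is none. By (A2) and (FW), $P[o..]$ is simple, so the directory gives its interval. If $o=0$, we are done.

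For $j<o$, every occurrence $i$ of $P[j..]$ has the same value $d(i)$, determined by the next anchor offset. Call it $d_j$. Define $o_0=0$ and $o_{t+1}=o_t+d_{o_t}$ until $o$ is reached. This takes $O(1+|P|/g)$ steps. For $t\ge1$, either $o_t$ is an anchor offset or its distance to the next one is a multiple of $g$. So every occurrence of $P[o_t..]$ is then a sample.

We process $t$ in decreasing order. Given the interval of $P[o_{t+1}..]$, use $\mathrm{rank}_S$ to convert it to a range $[x,y)$ of sample numbers. Let $X=P[o_t..o_{t+1})$ and $d=|X|$. The occurrences of $P[o_t..]$ are exactly the members of $C_d$ whose next sample lies in $[x,y)$ and has a phrase ending in $X$.

- If $t\ge1$, they all lie in $S_d$. Their indices there form $[\mathrm{rk}(X,x)-E_d,\ \mathrm{rk}(X,y)-E_d)$. This costs $\tilde O(1)$.
- If $t=0$, their indices in $C_d$ form $[\mathrm{cnt}(X,x),\ \mathrm{cnt}(X,y))$. This costs $\tilde O(g)$.

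If the range is empty, $P$ does not occur. Otherwise, selecting its first and last members gives the interval of $P[o_t..]$. The total time is $\tilde O(g+|P|/g)$.

**Cursors.** A cursor holds $x$, $d$ and the head of $i$. It is created by an ISA query and a directory lookup. To move left, increment $d$ if $d<|B[x]|$, and otherwise replace $(x,d)$ by $(\mathrm{LF}(x),1)$. Update the head by (H2).

Let the interval of the head start at $l$, and let $j$ be the index of $x$ in $\Lambda_d$. By (H1), all positions in that interval lie in $C_d$. Therefore

$$\mathrm{ISA}[i]=l+j-\mathrm{rank}_{C_d}(l).$$

Substitute the estimate of $j$ from Lemma 4, and clamp the result to $[m]$. This defines $\mathrm{est}(i)$.

**Construction.** Build the directory and the ordinary BWT. Lemma 3(a), or the constant-time partial-rank structure of [14], evaluates the stable sorting permutation of the BWT, which maps $\mathrm{ISA}[i]$ to $\mathrm{ISA}[i-1]$. We use the latter, which is built in linear time and $O(m\log\sigma)$ bits.

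A right-to-left scan now gives every position's suffix rank and head. Using $\mathrm{rank}_S$, it writes a plain copy of $B$, in $O(m\log\sigma)$ bits. It also collects the stored samples and the context counts. Encode $B$ and apply Lemmas 3 and 4. The total time is $\tilde O(m)$. ∎

**Lemma 8.** Suppose some texts together contain each document of the collection at most once, followed by a separator, and contain $z$ other symbols. For each $k\le\alpha b$, some order-$k$ model has total cost

$$nH_k+O\big(n/\tau+\rho\log n+z\log(\sigma\tau)\big)$$

or less on these texts.

*Proof.* Put $n_{\bullet u}=\sum_a n_{au}$ and $E=\sum_{|u|=k}\sum_a n_{au}\log(n_{\bullet u}/n_{au})$. Then

$$E-nH_k=\sum_u\big(n_{\bullet u}\log n_{\bullet u}-n_{u\bullet}\log n_{u\bullet}\big)=O(\rho\log n),$$

because $\sum_u|n_{\bullet u}-n_{u\bullet}|\le2\rho$.

If $u$ has no separator and $n_{\bullet u}>0$, set

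$$q(a\mid u)=\Big(1-\frac1\tau\Big)\frac{n_{au}}{n_{\bullet u}}+\frac1{\tau(\sigma+2)}.$$

Otherwise let $q(\cdot\mid u)$ be uniform. The last $k$ symbols of each document cost $O(\log n)$ bits together. The other document symbols cost at most $E+O(n/\tau)$ in total. Every remaining symbol costs $O(\log(\sigma\tau))$. ∎

Proposition 7 and Lemma 8, with $\rho=1$, prove Theorem 2.

## 6. Proof of Theorem 1

As in [1], we combine static indexes, lazy deletion, a small uncompressed buffer and background rebuilding [21]. The cursors allow deletion without computing exact suffix ranks.

Since $\log n$ varies only by a constant factor, we fix $g$, $\lambda$ and $\tau$ once. We apply Proposition 7 with $(1+\alpha)/2$ in place of $\alpha$. Its space bound then remains valid for all $k\le\alpha b$ while $n$ changes by a polylogarithmic factor.

The *volume* of a document $D$ is $|D|+1$. A document is *live* until it is deleted, and *dead* afterwards.

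### Pieces

A *piece* is the index of Proposition 7 for a concatenation of documents, each followed by $\#$. We pad it with separators to length $\sqrt n$ if necessary.

Each live document has a record containing its identifier, start, length and a cursor at its last position. Records are kept in a dictionary by starting position. A global dictionary leads from identifiers to records.

Choose $\Delta=\tilde O(1)$ to be at least $\tau^2$ and at least the error of est. Counter $j$ stores the number of positions $i$ in live documents with $\lfloor\mathrm{est}(i)/\Delta\rfloor=j$. The suffix ranks of these positions lie in

$$J_j=[(j-1)\Delta,(j+2)\Delta).$$

Each counter is thus at most $3\Delta$, and all counters take $O(m/\tau)$ bits. A bit vector marks the nonzero counters, and a dictionary holds the indices of its nonzero words. This finds the next nonzero counter in $\tilde O(1)$ time.

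To delete $D$, run its cursor across it, decrement the counters, and remove its record. This takes $\tilde O(|D|)$ time.

To report, compute the interval $I$ of $P$. Enumerate the nonzero counters $j$ for which $J_j$ meets $I$. Evaluate SA once at each rank of $I$ covered by these intervals, and output the positions that lie in live documents.

This finds every live occurrence. All but $O(1)$ of the enumerated intervals lie inside $I$, so their counters count live occurrences. Different counters count different occurrences. The time is therefore $\tilde O(|P|/g+(1+\mathrm{occ})g)$.

### Buffers

A *buffer* uses $O(1)$ words per symbol inserted. For each document $D$ and each shift $j<\min(g,|D|)$, cut $D[j..]$ into blocks of $g$ symbols, pad the last block, and append a unique end marker. These strings of blocks have total length $O(|D|)$. Keep them in a generalized suffix tree, with children in dictionaries.

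McCreight's algorithm [22] inserts $D$ in $\tilde O(|D|)$ time. Deletion removes its leaves and contracts unary nodes in the same time. Suffix links remain valid, since the suffix of a branching string is branching. We retain deleted text for use in edge labels.

A search descends by the full blocks of $P$. Its remaining symbols either match the current edge or select a range of children. Traversing the subtrees reports all occurrences, in $\tilde O(1+|P|/g+\mathrm{occ})$ total time. Extraction reads the stored text.

### Rebuilding jobs

A *job* replaces some pieces and buffers of total volume $v$. It copies their live documents and builds new pieces. One cursor pass over each new piece fills in its records and counters. The job then activates the new pieces in place of the old structures, which it frees. It takes $\tilde O(v)$ time and $O(v\log\sigma)$ bits, besides the records.

Jobs are interleaved with other operations, and queries use only active structures. A deletion during a job removes all records of the document. It also decrements the new counters for those of its positions that have already been counted. Any copy already begun is completed as dead text. A deletion thus still takes $\tilde O(|D|)$ time.

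### Schedule

Time is divided into *phases*. At the start of a phase, let $n_0=n$ and $\theta=\lceil n_0/\tau\rceil$. Pieces built in the phase use size parameter $n_0$. Each update advances a clock by the volume of its document. The phase ends after the update that brings the clock to at least $\theta$.

First suppose every update has volume at most $\theta$. A phase then has total update volume at most $2\theta$.

Call a piece *solitary* if it was created for one document exceeding the threshold $\theta$ of that time, and that document is live and exceeds the current threshold. There are $O(\tau)$ solitary pieces, and their size parameters are within a factor $O(\tau)$ of $n$. At the start of each phase, we maintain the following invariant:

> There are $O(\tau+\lambda)$ active structures. Each is solitary or has volume $O(\theta)$. Their total dead volume is $O(\theta)$.

**Old documents.** Leave solitary pieces alone. Greedily group the other structures so that each group has live volume $O(\theta)$, and all but one have live volume at least $\theta$. Rebuild the $O(\tau)$ groups one after another.

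In each group, a document of volume above $\theta$ gets its own piece. Pack the others greedily into pieces of volume at most $2\theta$, all but one of volume at least $\theta$. This produces $O(\tau)$ pieces overall.

The total work is $\tilde O(n_0)=\tilde O(\theta)$, so $\tilde O(1)$ work per clock tick completes it within the phase. The workspace is $O(\theta\log\sigma)$ bits.

**New documents.** Divide the phase into *epochs* of $\theta_0=\lceil\theta/\log n_0\rceil$ ticks, each with its own buffer. A document belongs to the epoch in which its insertion starts.

Consider a dyadic interval of epochs, of length $t$ ticks and ending at time $e$. During $(e+t/2,e+t]$, a job builds one piece for its documents. Its input is the epoch's buffer, or the pieces of the interval's two halves. Those pieces are complete by time $e+t/2$.

If the interval's last document has volume at most $2t$, the job has volume at most $3t$, and $\tilde O(1)$ work per tick suffices. Otherwise the job runs entirely during that document's insertion and has volume proportional to it, so that insertion pays for the job. In particular, a document of volume above $2\theta_0$ bypasses the buffer and goes directly to its epoch's job.

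There are $O(\lambda)$ dyadic levels, each with $O(1)$ active structures and at most one running job. A document takes part in at most one running job. There are $O(1)$ buffers, each of $O(\theta_0)$ words, or $O(\theta)$ bits. Hence all structures and jobs for new documents take $O(\theta\log\sigma)$ bits besides records.

At the end of the phase, unfinished jobs are abandoned, and the next phase first frees their memory as part of its background work. All dead documents in the remaining structures were deleted during the phase just ended. Since $n$ changed by a factor $1\pm O(1/\tau)$, the invariant is restored.

**Large updates.** Suppose an update has volume $v>\theta$. Finish rebuilding the old documents and apply the update, giving an inserted document its own piece, built for the new $n$. Then start a new phase and rebuild all its non-solitary structures immediately. This restores the invariant.

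Both the old and the new value of $n$ are $O(\tau v)$, so the time is $\tilde O(v)$. Each group has volume $O(v)$, so the workspace is $O(v\log\sigma)$ bits.

### Totals

Every update takes $\tilde O(|D|)$ worst-case time. Each live document belongs to exactly one of the $\tilde O(1)$ active structures. Reporting queries all of them, and extraction queries one. This gives the stated query times.

The active pieces contain $O(n/\tau)$ dead or padding symbols. Apply Proposition 7 to all of them with the single model from Lemma 8. Their indexes take

$$nH_k+O\big(n\log(\sigma\tau)/\tau+\rho\log n\big)$$

bits. Counters, buffers and jobs add $O(n\log\sigma/\tau)$ bits. Each live document has $O(1)$ records, which add $O(\rho\log n)$ bits. Since $\tau=\lambda^{c+1}$, Theorem 1 follows. ∎

## 7. Scope

The improvement concerns reporting, extraction and updates in entropy space. I do not improve the results of [1] on dynamic counting, graphs, or indexes allowed $O(n\log\sigma)$ bits. The powers of $\log\log n$ are not optimized, and I do not know whether $\sqrt{\log_\sigma n}$ is optimal at redundancy $o(n\log\sigma)$.

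## References

1. J. I. Munro, Y. Nekrich, J. S. Vitter. Dynamic data structures for document collections and graphs. PODS 2015; arXiv:1503.05977.
2. G. Navarro, Y. Nekrich. Optimal dynamic sequence representations. SODA 2013.
3. P. Ferragina, G. Manzini. Indexing compressed text. JACM, 2005.
4. D. Belazzougui, G. Navarro. Alphabet-independent compressed text indexing. ACM TALG, 2014.
5. S. V. Thankachan. Compressed inverse suffix arrays. FOCS 2026; arXiv:2607.17287.
6. R. Grossi, J. S. Vitter. Compressed suffix arrays and suffix trees with applications to text indexing and string matching. SICOMP, 2005.
7. D. Kempa, T. Kociumaka. Constant-time inverse suffix array queries in compact space and sublinear-time construction of suffix array indexes. arXiv:2608.19123.
8. Bibbens, Borevitz, McCauley. Space-efficient text indexing with mismatches using function inversion. STOC 2026; arXiv:2604.01307.
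9. S. V. Thankachan. Tiny suffix arrays. arXiv:2610.35543.
10. Y.-F. Chien, W.-K. Hon, R. Shah, S. V. Thankachan, J. S. Vitter. Geometric BWT: compressed text indexing via sparse suffixes and range searching. Algorithmica, 2015.
11. C. Boucher et al. Prefix-free parsing for building big BWTs. Algorithms for Molecular Biology, 2019.
12. D. Kempa, T. Kociumaka. String synchronizing sets, STOC 2019; Breaking the $O(n)$-barrier in the construction of compressed suffix arrays and suffix trees, SODA 2023; Explaining the inherent tradeoffs for suffix array functionality, arXiv:2510.19815.
13. A. Andersson, M. Thorup. Dynamic ordered sets with exponential search trees. JACM, 2007.
14. J. I. Munro, G. Navarro, Y. Nekrich. Space-efficient construction of compressed indexes in deterministic linear time. SODA 2017; arXiv:1607.04346.
15. M. Ružić. Making deterministic signatures quickly. ACM TALG, 2009.
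16. M. Hellman, A cryptanalytic time-memory trade-off, IEEE Trans. Inf. Theory, 1980. A. Fiat, M. Naor, Rigorous time/space trade-offs for inverting functions, SICOMP, 1999. P. Oechslin, Making a faster cryptanalytic time-memory trade-off, CRYPTO 2003.
17. T. Hagerup, P. B. Miltersen, R. Pagh. Deterministic dictionaries. J. Algorithms, 2001.
18. J. Barbay, M. He, J. I. Munro, S. S. Rao, Succinct indexes for strings, binary relations and multi-labeled trees, SODA 2007. R. Grossi, A. Orlandi, R. Raman, Optimal trade-offs for succinct string indexes, ICALP 2010. J. I. Munro, R. Raman, V. Raman, S. S. Rao, Succinct representations of permutations, ICALP 2003.
19. N. Linial, Locality in distributed graph algorithms, SICOMP, 1992. B. Awerbuch, A. Goldberg, M. Luby, S. Plotkin, Network decomposition and locality in distributed computation, FOCS 1989.
20. P. Ferragina, R. Venturini. A simple storage scheme for strings achieving entropy bounds. SODA 2007.
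21. J. Bentley, J. Saxe, Decomposable searching problems I, J. Algorithms, 1980. M. Overmars, J. van Leeuwen, Worst-case optimal insertion and deletion methods for decomposable searching problems, IPL, 1981.
22. E. McCreight. A space-economical suffix tree construction algorithm. JACM, 1976.
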